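\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{nummer}{ }
\newtheorem{conres}{ }
\newtheorem{thm}[nummer]{\sc Theorem}
\newtheorem{prp}[nummer]{\sc Proposition}
\newtheorem{lem}[nummer]{\sc Lemma}
\newtheorem{cor}[nummer]{\sc Corollary}
\newtheorem{conc}[conres]{\sc Consistency Result}

\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ZF}{\text{\sf ZF}}
\newcommand{\ZFA}{\text{\sf ZFA}}
\newcommand{\ZFC}{\text{\sf ZFC}}
\newcommand{\DC}{\text{\sf DC}}
\newcommand{\CH}{\text{\sf CH}}
\newcommand{\fin}{\operatorname{fin}}
\newcommand{\seq}{\operatorname{seq}}
\newcommand{\iseq}{\operatorname{seq}^{\text{\rm\tiny 1-1}}}
\newcommand{\Inj}{\operatorname{Inj}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\bR}{\mathbb{R}}
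\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\subs}{\subseteq}

\begin{document}

\begin{center}
{\Large\sc Finitary Cardinals and Their Relations in\/ {\sf ZF}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\small {\bf Abstract.}
A finitary construction assigns to a set $M$ a set of finite configurations
in $M$, such as $M^n$, $[M]^n$, $\fin(M)$ or $\seq(M)$. For
Dedekind-infinite $M$, we characterise the inequalities between such
constructions that follow in $\ZF$ from any given countable list of them.
They are the inequalities respected by all invariant measures of an
associated countable Borel equivalence relation, and all the others fail
simultaneously in one model of $\ZF+\DC$. If $2|M|=|M|$ is on the list, the
criterion reduces to one about group actions. We then show that no algorithm
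decides which orderings of four finitary cardinals are consistent with $\ZF$,
and that some ordering of four such cardinals is consistent with $\ZF+\DC$
although it fails in every permutation model.}
\end{quote}

\begin{quote}
{\small {\bf key-words\/}: cardinals in $\ZF$, permutation models,
invariant measures, tilings, consistency results}
\end{quote}

\section{Introduction}

For a set $M$, we write $[M]^n$ for the set of its $n$-element subsets,
$\fin(M)$ for the set of its finite subsets, and $\seq(M)$ and $\iseq(M)$ for
the sets of its finite sequences and of its injective finite sequences.
As usual, $|A|\le|B|$ says that $A$ injects into $B$, and $|A|<|B|$ says that
in addition $B$ does not inject into $A$. A cardinal $\fm$ is
\emph{Dedekind-infinite} if $\aleph_0\le\fm$. Under the Principle of Dependent
Choices $\DC$, this holds for every infinite cardinal.

These operations follow a common scheme, essentially that of Joyal's
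species~\cite{Joyal}. A \emph{finitary construction} $F$ is given by a countable
list of natural numbers $n_j$, not all zero, and groups $K_j\le\Sym(n_j)$.
Its value at $M$ is
$$F(M):=\bigsqcup_j\ \Inj(n_j,M)/K_j\,,$$
where $\Inj(n,M)$ is the set of injective $n$-tuples from $M$. For $\fm=|M|$ let
$F(\fm):=|F(M)|$. A \emph{term} is an expression which contains $\fm$ and is
built from $\fm$ and $\aleph_0$ by sums, products, $[\,\cdot\,]^n$ ($n\ge1$),
$\fin$, $\seq$ and $\iseq$. Every term is a finitary construction, as one sees
by sorting its elements into orbits under the permutations of~$M$.

With the Axiom of Choice, $F(\fm)=\fm$ for all infinite $\fm$. Without it, the
relations between these cardinals have been studied a few at a time.
Halbeisen and Shelah proved the consistency of
$\seq(\fm)<\fin(\fm)$ in~\cite{HS1}, and compared several such cardinals in pairs
in~\cite{HS2}. Halbeisen~\cite{weird} obtained $\seq(\fm)<[\fm]^2$, and Shen and
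Yuan~\cite{ShenYuan} brought in sets of permutations. Halbeisen, Plati,
Schumacher and Shelah~\cite{HPSS} asked which linear orderings of
$$[\fm]^2,\qquad\fm^2,\qquad\fin(\fm),\qquad\iseq(\fm)$$
are consistent with $\ZF$. They realised five of the six candidates, each in a
permutation model of its own. They also showed that $\aleph_0\le\fm$ follows both from the
ordering with $\fin(\fm)<\fm^2$ and from the ordering they left undecided.
For Dedekind-\emph{finite} cardinals and Myhill's combinatorial functions, a
general theory of universal laws is due to Ellentuck~\cite{Ell1,Ell2}.
We know of no comparable theory for Dedekind-infinite cardinals.

The general question is this: \emph{given some inequalities between the
cardinals $F(\fm)$, which further inequalities follow in $\ZF$, and which
patterns can occur?} Below we answer it for Dedekind-infinite $\fm$, and hence
for all infinite $\fm$ in $\ZF+\DC$.

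\medskip\noindent{\bf A criterion.}
To a countable list $\Sigma$ of inequalities and two constructions $F,G$ we
attach a standard Borel space $T_F\sqcup T_G$ with a countable Borel equivalence
relation. Its points are the isomorphism types of the structures which one element of
$F(M)$ or $G(M)$ generates under injections witnessing $\Sigma$. Two types are
equivalent if they come from two generators of one structure that have the same
stabiliser. We write $\Sigma\models F\le G$ if $\mu(T_F)\le\mu(T_G)$ for every
invariant measure $\mu$. By {\sc Theorem}~\ref{thm:main}, these are exactly the
consequences of $\Sigma$, and there is a model of $\ZF+\DC$ in which one
cardinal satisfies them and no other inequality. In particular,
non-inequalities that can be realised together with $\Sigma$ one at a time can
be realised all at once.

\medskip\noindent{\bf Group actions.}
If $\Sigma$ contains $2\fm\le\fm$, the criterion says that the implication holds
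for equivariant injections under all group actions
({\sc Theorem}~\ref{thm:groups}). As an application we find all patterns of
strictness in the chain $\fm\le[\fm]^2\le[\fm]^3\le\cdots$. The only
restriction is that $[\fm]^2=\fm$ implies $[\fm]^4\le[\fm]^3$.

\medskip\noindent{\bf Four cardinals.}
From a finite set $\sT$ of Wang tiles we compute four terms $u_1,\dots,u_4$.
By {\sc Theorem}~\ref{thm:tiles}, the ordering $u_1<u_2<u_3<u_4$ behaves as
follows:
\begin{center}
\begin{tabular}{l|l}
$\sT$ does not tile the plane & refutable in $\ZF$\\
$\sT$ tiles the plane & realised in a model of $\ZF+\DC$\\
$\sT$ is aperiodic & false in every permutation model
\end{tabular}
\end{center}
So the problem of~\cite{HPSS}, posed for four arbitrary terms, is
algorithmically unsolvable, and permutation models do not suffice to find all
consistent orderings. It also follows that the measures in our criterion cannot be replaced
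by group actions in general.

\medskip
Several ingredients come from earlier work. The homogeneous structure in
Section~\ref{sec:model} and the free extensions in Section~\ref{sec:tiles} are
modelled on those of~\cite{HPSS}. The link between canonical bijections and
equivariance appears in Feldman and Propp~\cite{FP}; see also~\cite{BD}. Our
invariant measures are analogues of the unimodular random networks of
Aldous and Lyons~\cite{AL}, and our use of random reals follows
Solovay~\cite{Solovay}. Tilings have been encoded by joins in semilattices, for
a problem in relevance logic, by Knudstorp~\cite{Knud}.

\section{Structures and Invariant Measures}

We work in $\ZFC$ unless we say otherwise. Fix a list
$\Sigma=\langle F_i\le G_i:i\in I\rangle$, where $I\subs\omega$. A cardinal $|M|$
\emph{satisfies} $\Sigma$ if there is a sequence of injections
$f_i\colon F_i(M)\to G_i(M)$. If $\Sigma$ is finite or $\DC$ holds, this just means
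that each inequality is true.

The \emph{support} of $x\in F(M)$ is the range of any tuple representing $x$.
For $A\subs M$, the set $F(A)$ consists of the elements of $F(M)$ with support in
$A$. If $M\setminus A$ is infinite, then so is $F(M)\setminus F(A)$.

A \emph{structure} is a set $A$ with pairwise distinct \emph{constants}
$c_n\in A$ ($n\in\omega$) and injections $f_i\colon F_i(A)\to G_i(A)$ ($i\in I$).
A subset $B$ is \emph{closed}, written $B\le A$, if it contains the constants and
$$z\in F_i(B)\iff f_i(z)\in G_i(B)\qquad\text{for all $i\in I$ and $z\in F_i(A)$.}$$
An \emph{embedding} is an isomorphism onto a closed subset. For $x\in F(A)$, let
$\gen x$ be the least closed set containing the support of $x$. The \emph{type}
$\tp(x)$ is the isomorphism class of $(\gen x,x)$, and $T_F$ is the set of all
types of such elements in all structures. For $x\in F(A)$ and $y\in G(A)$ we write
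$$x\sim y\quad\text{if $\gen x=\gen y$, and $x$ and $y$ have the same stabiliser in
$\Aut(\gen x)$.}$$

These notions are Borel, for the following reason. Let $s_0$ be the support of
$x$. Obtain $s_{k+1}$ from $s_k$ by adding $c_k$ and the supports of all existing
values $f_i(z)$ and $f_i^{-1}(z)$, where $i\le k$ and $z$ is supported in $s_k$
and lies in one of the first $k$ summands of $F_i$ or $G_i$, respectively. The
sets $s_k$ are finite, and their union is $\gen x$. Describe the $f_i$ and $c_n$
by countably many relations. By K\"onig's Lemma, $\tp(x)$ is determined by the
sequence of isomorphism types of the finite structures
$(s_k;x,s_0,\dots,s_k)$, each equipped with the first $k$ relations. The same
applies to a pair $(x,y)$ in place of $x$.

So isomorphism is smooth on the standard Borel space of all $(A,x)$ with universe
$\omega$ and $A=\gen x$. A smooth orbit equivalence relation of a Borel action of
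a Polish group has a Borel transversal~\cite{Burgess}. We fix such a
transversal $\{(A_p,x_p):p\in T_F\}$ and identify $T_F$ with it. The relation
$\sim$ is Borel too, because some automorphism of $A=\gen x$ fixes $x$ and moves
$y$ if and only if $(A,x,y)\cong(A,x,y')$ for some $y'\ne y$.

On $T:=T_F\sqcup T_G$, let $p\mathrel Eq$ if some structure has elements
$x\sim y$ of types $p$ and $q$. The class of $p$ consists of the types of the
countably many $y\sim x_p$ in $A_p$, so $E$ is a countable Borel equivalence
relation. By~\cite{FM}, it is the union of the graphs of countably many Borel
bijections $g_n$ of $T$. We call a Borel map \emph{inner} if its graph is contained in
$E$. An \emph{invariant measure} is a $\sigma$-finite Borel measure on $T$ which
is preserved by all inner partial injections. Such a measure $\mu$ satisfies
the mass transport identity
\begin{equation}\label{eq:mtp}
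\int\sum_{q\,E\,p}w(p,q)\,d\mu(p)=\int\sum_{p\,E\,q}w(p,q)\,d\mu(q)
\end{equation}
for Borel $w\colon E\to[0,1]$. We define
$$\Sigma\models F\le G\quad:\Longleftrightarrow\quad
\mu(T_F)\le\mu(T_G)\text{ for every invariant measure $\mu$.}$$

The following lemma belongs to the known theory of Borel equidecomposition
(cf.~\cite{Chen}). We derive it from Nadkarni's Theorem
(see~\cite{Nadkarni,DJK}): if a countable Borel equivalence relation on $Y$ has
no invariant probability measure, then there is a Borel injection
$\omega\times Y\to Y$ which sends each $(n,y)$ into the class of $y$.

\begin{lem}\label{lem:match}
$\Sigma\models F\le G$ if and only if there is an inner injection $T_F\to T_G$.
\end{lem}

\begin{proof}
An inner injection clearly gives the inequalities of measures. Conversely, assume
$\Sigma\models F\le G$. Going through the maps $g_n$, match each unmatched
$p\in T_F$ with $g_n(p)$ whenever this is an unmatched point of $T_G$. Let $Z$ be
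the union of the classes in which a point of $T_F$ remains unmatched. Outside
$Z$ we have the required injection. All points of $Y:=Z\cap T_G$ are matched.
Moreover, $Y$ meets every class in $Z$, since otherwise the counting measure on a
class would contradict our assumption.

An invariant probability measure for $E$ restricted to $Y$ would extend to an
invariant measure $\mu$ concentrated on $Z$. The unmatched points meet every
class in $Z$, so they would have positive measure, and $\mu(T_F)>1=\mu(T_G)$.
Hence there is no such measure, and Nadkarni's Theorem applies to $Y$. Compose
the injection it provides with the map $p\mapsto(n,g_n(p))$, where $n$ is least
with $g_n(p)\in Y$. This gives an inner injection $Z\to Y$.
\end{proof}

A \emph{rule} for $F\le G$ is a Borel map which assigns to each structure $A$
with universe $\omega$ an injection $h_A\colon F(A)\to G(A)$, commutes with
isomorphisms, and satisfies $h_A(x)\sim x$ for all $x$. By transport along
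isomorphisms, a rule applies to every countable structure.

\begin{prp}\label{prp:rule}
$\Sigma\models F\le G$ if and only if there is a rule for $F\le G$.
\end{prp}

\begin{proof}
Let $\varphi\colon T_F\to T_G$ be an inner injection. For $p\in T_F$, let $y_p$ be
the first element of $G(\omega)$, in a fixed enumeration, which in $A_p$ has type
$\varphi(p)$ and satisfies $y_p\sim x_p$. If $x\in F(A)$ has type $p$, take an
isomorphism $\iota\colon(A_p,x_p)\to(\gen x,x)$ and let $h_A(x):=\iota(y_p)$. This
does not depend on $\iota$, since every automorphism fixing $x_p$ fixes $y_p$.
The resulting map is Borel and commutes with isomorphisms. Suppose that
$h_A(x)=h_A(x')$. Then $\gen x=\gen{x'}$, and $x,x'$ have the same type $p$
because $\varphi$ is injective. If $\iota,\iota'$ are the corresponding
isomorphisms, then $\iota^{-1}\iota'$ fixes $y_p$, and therefore $x_p$. So $x=x'$.

Conversely, a rule gives the inner map $p\mapsto\tp(h_{A_p}(x_p))$. If $p$ and
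$p'$ have the same image, then some isomorphism $A_p\to A_{p'}$ takes
$h_{A_p}(x_p)$ to $h_{A_{p'}}(x_{p'})$. It takes $x_p$ to $x_{p'}$, since
$h_{A_{p'}}$ is injective. So $p=p'$.
\end{proof}

\begin{prp}[$\ZF$]\label{prp:sound}
Suppose that some real is, in a transitive model of\/ $\ZFC$, a Borel code of a
rule for $F\le G$. Then $F(\fm)\le G(\fm)$ for every Dedekind-infinite $\fm$ which
satisfies $\Sigma$.
\end{prp}

\begin{proof}
Turn a set $M$ of size $\fm$ into a structure, and force with the finite partial
injections from $\omega$ into $M$. The statement that our real codes an assignment of
injections which commutes with isomorphisms is $\Pi^1_1$, so it holds in the
extension. There $M$ is countable, and we obtain an injection
$h_M\colon F(M)\to G(M)$ which does not depend on the enumeration of $M$. Thus
$h_M$ is definable from parameters in the ground model. As the forcing is weakly
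homogeneous, $h_M$ belongs to the ground model.
\end{proof}

\section{Models}

\subsection{A Model for an Arbitrary Diagram}\label{sec:model}

We call a structure $M$ of size $\aleph_1$ \emph{rich} if, whenever $B\le M$ and
$B\le D$ for a countable structure $D$, there is an embedding of $D$ into $M$
over $B$. The next lemma is the analogue of~\cite[Prp.\,5]{HPSS} for $\Sigma$.

\begin{lem}[$\CH$]\label{lem:rich}
\begin{enumerate}
\item[\rm(a)] Every countable structure is a closed subset of a rich structure.
\item[\rm(b)] Every isomorphism between countable closed subsets of two rich
structures extends to an isomorphism of the rich structures.
\item[\rm(c)] Let $M$ be rich, let $P\subs M$ be countable, and let $\Gamma$ be the
group of automorphisms fixing $P$ pointwise. Suppose that $x\in F(M)$ and
$y\in G(M)$ have the same stabiliser in $\Gamma$. If $P\subs B\le M$ and $B$ is
countable, then $x\in F(B)$ if and only if $y\in G(B)$.
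\end{enumerate}
\end{lem}

\begin{proof}
Let $D_1,D_2$ be countable structures whose intersection is a common closed
substructure. Obtain $D$ by adding countably infinitely many new points to
$D_1\cup D_2$. The two given versions of $f_i$ combine to an injection. Extend it
to $F_i(D)$ by mapping the remaining elements injectively into the infinite set
$G_i(D)\setminus(G_i(D_1)\cup G_i(D_2))$. Then $D_1,D_2\le D$. Thus countable
structures have disjoint amalgamation.

The union of a $\le$-chain is a structure in which all members of the chain are
closed. By $\CH$, a countable structure gives rise to only $\aleph_1$ extension
problems $B\le D$, up to isomorphism over $B$. Solving them one at a time along a
chain of length $\omega_1$ gives~(a). Part~(b) follows by a back-and-forth
argument of length~$\omega_1$.

For (c), suppose that $x\in F(B)$ and $y\notin G(B)$. Take a countable $D$ with
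$B\le D\le M$ and $y\in G(D)$. By amalgamation and richness, there is a copy
$D'\le M$ of $D$ over $B$ with $D\cap D'=B$. By (b), some automorphism fixes $B$
pointwise and takes $D$ to $D'$. It fixes $x$ and moves $y$, a contradiction.
The other direction is symmetric.
\end{proof}

A \emph{fractional matching} is a function $w\colon E\to[0,1]$ which vanishes
outside $T_F\times T_G$ and satisfies
$$\sum_qw(p,q)=1\quad(p\in T_F),\qquad\sum_pw(p,q)\le1\quad(q\in T_G).$$
Let $\bB$ be the measure algebra of $2^{\omega_1}$. In generic extensions, Borel
sets and measures are interpreted by their codes. The defining properties of $T$
and $E$, as well as the invariance of a measure, are preserved by Shoenfield
absoluteness. For the basic facts on random reals we refer to~\cite{Jech}.

\begin{lem}\label{lem:random}
Suppose that $\Sigma\not\models F\le G$ in $V$. Then in a $\bB$-generic extension
$V_1$ of\/ $V$, no fractional matching is definable from ordinals and a real.
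\end{lem}

\begin{proof}
Let $\mu$ be an invariant measure with $\mu(T_F)>\mu(T_G)$, and suppose that a
fractional matching $w$ has such a definition in $V_1$. The real parameter is
added by countably many coordinates. Absorbing these into the ground model, we
may assume that it lies in $V$. By weak homogeneity, $\bB$ then forces that the
definition yields a fractional matching.

Let $\nu$ be a probability measure with the same null sets as $\mu$. The product
of $(T,\nu)$ with $2^\omega$ is a non-atomic standard probability space, so the
measure algebra of $T\times2^{\omega_1}$ is isomorphic to $\bB$. Hence, if $p$ is
$\nu$-random over $V$, then the algebra $\bB$ of $V[p]$ forces over $V[p]$ that
the definition yields a fractional matching $w$. By weak homogeneity again, it
decides the sequence $\langle w(p,g_n(p)):n\in\omega\rangle$. This sequence is a
real of $V[p]$, defined uniformly from $p$, so it is the value at $p$ of a Borel
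function coded in $V$. Thus there is a Borel $w'\colon E\to[0,1]$ in $V$ such
that $w'(p,q)$ is the forced value of $w(p,q)$ whenever $p$ is random and
$q\mathrel Ep$.

The maps $g_n$ preserve $\nu$-null sets. So if $p$ is random, then every $q$ in
its class is random and satisfies $V[q]=V[p]$. Consequently $w'$ satisfies the
conditions for a fractional matching on the class of every random point, and therefore
on $\mu$-almost every class. Now (\ref{eq:mtp}) gives $\mu(T_F)\le\mu(T_G)$, a
contradiction.
\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:main}
Let $\Sigma$ be a countable list of inequalities between finitary constructions.
\begin{enumerate}
\item[\rm(a)] {\rm($\ZF$)} If\/ $\Sigma\models F\le G$ holds in some inner model
of\/ $\ZFC$, then $F(\fm)\le G(\fm)$ for every Dedekind-infinite $\fm$ which
satisfies $\Sigma$.
\item[\rm(b)] {\rm($\ZFC$)} Some generic extension of\/ $V$ has an inner model $W$
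of\/ $\ZF+\DC$ with an infinite cardinal $\fm$ satisfying $\Sigma$, such that for
all finitary constructions $F,G\in V$,
$$F(\fm)\le G(\fm)\text{ holds in }W\quad\iff\quad
\Sigma\models F\le G\text{ holds in }V.$$
\end{enumerate}
\end{thm}

\begin{proof}
Part (a) follows from {\sc Propositions}~\ref{prp:rule} and~\ref{prp:sound}. For
(b) we may assume $\CH$, since it can be forced without adding reals. Let $V_1$
be a $\bB$-generic extension. It still satisfies $\CH$, so it contains a rich
structure $M$.

\smallskip\noindent\emph{The model.}
Force over $V_1$ with the measure algebra of $(2^\omega)^M$, whose measure we denote
by $\Pr$. This adds reals $r_m$ for $m\in M$. Let $a_m$ be the set of all
reals which differ from $r_m$ in finitely many places. The map $m\mapsto a_m$ is
injective, and we use it to transfer the structure of $M$ to
$\hat M:=\{a_m:m\in M\}$. Write $\hat x$ for the image of $x\in F(M)$.
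Let $X$ be a set of reals which codes $\bigcup\hat M$ and, for each relation of
$\hat M$, the set of tuples of reals whose classes satisfy it. Let
$$W:=L(X,\bR)\quad\text{as computed in }V_1[\langle r_m:m\in M\rangle].$$
Every element of $W$ is definable from $X$, ordinals and a real. Since $W$
contains all reals of a model of $\ZFC$, it follows as usual that $W$ satisfies
$\DC$. The structure $\hat M$ belongs to $W$, so $\fm:=|\hat M|$ satisfies
$\Sigma$. As $W$ contains all reals of $V$, {\sc Propositions}~\ref{prp:rule}
and~\ref{prp:sound} give the implication from right to left.

Now suppose that $W$ contains an injection $h\colon F(\hat M)\to G(\hat M)$. We
shall define a fractional matching in $V_1$ from ordinals and a real. By
{\sc Lemma}~\ref{lem:random}, this will complete the proof.

\smallskip\noindent\emph{Averaging.}
Fix a definition of $h$ from $X$, ordinals and a real. The real is the value of a
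Borel function, coded in $V_1$, at $\langle r_m:m\in P\rangle$, for some countable
$P\le M$ with a fixed enumeration. Let $\dot h$ be the name given by this
definition, and let $b\neq0$ be the Boolean value of the statement that $\dot h$
is an injection $F(\hat M)\to G(\hat M)$. For $x\in F(M)$ and $y\in G(M)$ put
$$b(x,y):=b\wedge[\![\,\dot h(\hat x)=\hat y\,]\!],\qquad
v(x,y):=\Pr(b(x,y))/\Pr(b).$$
Then
\begin{equation}\label{eq:sums}
\sum_yv(x,y)=1\qquad\text{and}\qquad\sum_xv(x,y)\le1.
\end{equation}
Changing finitely many digits of reals $r_m$ with $m\notin P$ changes neither the
sets $a_m$, nor $X$, nor the real parameter. By Kolmogorov's Zero-One Law, $b$
and all $b(x,y)$ therefore depend only on the coordinates in $P$. Let $\Gamma$ be
the group of automorphisms of $M$ in $V_1$ which fix $P$ pointwise. It acts on
the measure algebra by permuting coordinates, and it fixes $X$, the real
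parameter, and all events depending only on $P$. Hence
$b(\gamma x,\gamma y)=b(x,y)$ for $\gamma\in\Gamma$. The events $b(x,y)$ are
pairwise disjoint for fixed $x$, and also for fixed $y$. It follows that $v$ is
$\Gamma$-invariant and that
\begin{equation}\label{eq:stab}
v(x,y)>0\ \Longrightarrow\ \text{$x$ and $y$ have the same stabiliser in $\Gamma$.}
\end{equation}

\smallskip\noindent\emph{Removing the parameters.}
We make room for $P$ among the constants of an arbitrary countable structure $A$.
Let $C$ be the set of constants of $A$, and identify $P$ with
$C_0:=\{c_{2n}:n\in\omega\}$ by means of its enumeration. Fix injections
$e_i\colon G_i(C)\to G_i(C)\setminus G_i(C_0)$, the same for all $A$, and extend
them by the identity on $G_i(A)\setminus G_i(C)$. Let $A^P$ be the following
structure on the set $A$. The subset $C_0$ carries the structure of $P$, including its
constants, and on $F_i(A)\setminus F_i(C_0)$ the $i$-th injection is
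$e_i\circ f_i$. Directly from this definition we get:
\begin{itemize}
\item $P\le A^P$, and $B\le A$ implies $B^P\le A^P$;
\item every isomorphism $A\to A'$ is an isomorphism $A^P\to(A')^P$ over $P$.
\end{itemize}
Embed $A^P$ into $M$ over $P$, and let $v_A$ be the restriction of $v$ to
$F(A)\times G(A)$. By {\sc Lemma}~\ref{lem:rich}(b), $v_A$ does not depend on the
embedding, and $A\mapsto v_A$ commutes with isomorphisms.

Suppose that $A=\gen x$, and that $v(x,y)>0$ for some $y\in G(M)$. By
(\ref{eq:stab}) and {\sc Lemma}~\ref{lem:rich}(c), applied to $A^P$, we have
$y\in G(A)$. Apply the same part to $\gen y^P$, where $\gen y$ is computed in $A$.
This gives $\gen y=A$. Finally, every automorphism of $A$ extends to an element
of $\Gamma$, so it fixes $x$ if and only if it fixes $y$. Thus $x\sim y$ in $A$.

Let $w(p,q)$ be the sum of $v_A(x,y)$ over the isomorphism classes of triples
$(A,x,y)$ with $A=\gen x$, $x\sim y$, $\tp(x)=p\in T_F$ and $\tp(y)=q\in T_G$.
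For fixed $(A,x)$, distinct elements $y\sim x$ give non-isomorphic triples, since
all automorphisms fixing $x$ fix $y$. The same holds with $x$ and $y$
interchanged. So (\ref{eq:sums}) and the previous paragraph show that $w$ is a
fractional matching.

By {\sc Lemma}~\ref{lem:rich}(b), all rich structures containing $P$ as a closed
subset are isomorphic over $P$, so they all yield the same $w$. Hence $w$ is
definable in $V_1$ from the ordinal parameters of $h$ and a real. This real codes
the enumerated structure $P$, the Borel function chosen above, the maps $e_i$,
and $\Sigma$, $F$, $G$, $T$.
\end{proof}

\begin{cor}\label{cor:provable}
For a finite list $\Sigma$ of inequalities between terms, and terms $F$ and $G$, the
following are equivalent:
\begin{enumerate}
\item[\rm(1)] $\ZF$ proves that $\Sigma$ implies $F(\fm)\le G(\fm)$ for all
Dedekind-infinite $\fm$.
\item[\rm(2)] $\ZF+\DC$ proves that $\Sigma$ implies $F(\fm)\le G(\fm)$ for all
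infinite $\fm$.
\item[\rm(3)] $\ZFC$ proves $\Sigma\models F\le G$.
\end{enumerate}
\end{cor}

\begin{proof}
Clearly (1) implies (2). {\sc Theorem}~\ref{thm:main}(b) shows that (2) implies
(3), and part~(a), applied to $L$, shows that (3) implies (1).
\end{proof}

\subsection{Models from Group Actions}

By an \emph{action} we mean an action of a group on a countable set $M$ with
infinitely many fixed points. It \emph{satisfies} $F\le G$ if there is an
equivariant injection $F(M)\to G(M)$. Equivalently, each isomorphism type of
orbit occurs in $G(M)$ at least as often as in $F(M)$.

\begin{thm}\label{thm:groups}
If\/ $\Sigma\models F\le G$, then every action satisfying $\Sigma$ satisfies
$F\le G$. The converse holds if\/ $\Sigma\models2G\le G$, and in particular if\/
$\Sigma$ contains $2\fm\le\fm$.
\end{thm}

\begin{proof}
An action satisfying $\Sigma$ is an action by automorphisms of a structure, whose
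constants we choose among the fixed points. A rule then provides an equivariant
injection.

For the converse, let $\mu$ be invariant with $\mu(T_F)>\mu(T_G)$. If
$\Sigma\models2G\le G$, then {\sc Lemma}~\ref{lem:match} gives two inner injections
$T_G\to T_G$ with disjoint ranges. Since $\mu(T_G)$ is finite, it must be $0$.
So the union of the classes meeting $T_G$ is null, and there is a structure
$A=\gen x$, with $x\in F(A)$, in which no $y\in G(A)$ satisfies $y\sim x$.

Force $\CH$ without adding reals, and let $A\le M$ with $M$ rich. If $y\in G(M)$
had the same stabiliser as $x$ in $\Aut(M)$, then {\sc Lemma}~\ref{lem:rich}(b)
and~(c), with $P=\emptyset$, would give $y\sim x$. So for each $y\in G(M)$, some
automorphism fixes exactly one of $x$ and $y$. Closing off in $\omega$ steps, we find a
countable $M_0$ with $A\le M_0\le M$, and a countable group of automorphisms
preserving $M_0$ which contains such an automorphism for each $y\in G(M_0)$.
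This action has a copy in the ground model. It satisfies $\Sigma$ but not
$F\le G$, because equivariant injections preserve stabilisers.

Finally, two injections $M\to M$ with disjoint ranges induce two injections
$G(M)\to G(M)$ whose ranges share only elements with empty support. There are
countably many of these, and they can be absorbed. So $2\fm\le\fm$ implies
$2G(\fm)\le G(\fm)$ in $\ZF$ for infinite $\fm$, and the last assertion follows from
{\sc Theorem}~\ref{thm:main}(b).
\end{proof}

For example, let $\Sym(3)$ act on the set $M$ consisting of three points and
infinitely many fixed points. Both $\fin(M)$ and $M^2$ have infinitely many orbits
of sizes $1$ and $3$. Apart from these, $M^2$ has one orbit of size $6$, and
$\fin(M)$ has none. So the relation $\fin(\fm)<\fm^2$ of~\cite{HPSS}, whose proof
there uses the same three points, is consistent with $\ZF+\DC$. The next result
shows how infinitely many relations can be handled at once.

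\begin{prp}\label{prp:chain}
Let $J\subs\{2,3,\dots\}$ be such that $4\in J$ implies $2\in J$, and let $\Sigma$
consist of the inequalities $[\fm]^n\le[\fm]^{n-1}$ with $2\le n\notin J$. Then
$\Sigma\not\models[\fm]^k\le[\fm]^{k-1}$ for every $k\in J$.
\end{prp}

\begin{proof}
Let $\Lambda$ be a finite group and $\sS$ a family of subgroups. Let
$\bZ\times\Lambda$ act on the set $M$ which consists of infinitely many fixed
points and infinitely many copies of $\bZ\times(\Lambda/K)$ for each $K\in\sS$.
A finite subset of $M$ which contains a non-fixed point has a stabiliser
$H\le\Lambda$. Let $d(H)$ be the least size of a finite set with stabiliser $H$.
Then $[M]^n$ has infinitely many orbits with stabiliser $H$ if $n\ge d(H)$, and
none otherwise. It also has infinitely many fixed elements. So, for $n\ge2$, the
action satisfies $[\fm]^n\le[\fm]^{n-1}$ exactly when $n$ is not a value of $d$.

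If $k\neq4$, let $\Lambda$ be cyclic of order $k$ for $k\le3$, and the alternating
group of degree $k$ for $k\ge5$. The least index of a proper subgroup of $\Lambda$
is then $k$. If $\sS$ consists of all proper subgroups, the values of $d$ are $1$
and $k$. If $k=4$, let $\Lambda$ be cyclic of order $4$ and let $\sS$ contain only the
trivial group. Then the values of $d$ are $1$, $2$ and $4$. In each case the action
satisfies $\Sigma$ but not $[\fm]^k\le[\fm]^{k-1}$, and
{\sc Theorem}~\ref{thm:groups} applies.
\end{proof}

The condition on $J$ is necessary. Let $g\colon[M]^2\to M$ be injective. To a
$4$-element set assign the three elements $g(\{g(s),g(s')\})$, where $\{s,s'\}$
runs through its partitions into two pairs. This defines in $\ZF$ an injection
$[M]^4\to[M]^3$. Moreover, $[\fm]^{n-1}\le[\fm]^n$ for Dedekind-infinite $\fm$,
since $\fm+1=\fm$. Thus {\sc Theorem}~\ref{thm:main} yields the following.

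\begin{conc}
Let $J\subs\{2,3,\dots\}$. There is a model of\/ $\ZF$ with an infinite cardinal
$\fm$ such that, for all $n\ge2$,
$$[\fm]^{n-1}<[\fm]^n\ \text{ if }n\in J,\qquad
[\fm]^{n-1}=[\fm]^n\ \text{ if }n\notin J,$$
if and only if\/ $4\in J$ implies $2\in J$. The model can be chosen to
satisfy $\DC$.
\end{conc}

\subsection{A Model for the Diagram of a Tile Set}\label{sec:tiles}

Let $\sT$ be a finite non-empty set of Wang tiles. A \emph{tiling} of $\bZ^2$ or
$\omega^2$ is a map into $\sT$ under which adjacent tiles fit. The set $\sT$ is
\emph{aperiodic} if it tiles $\bZ^2$ but no tiling of $\bZ^2$ has a non-zero
period. Berger~\cite{Berger} proved that aperiodic sets exist, and that from a
Turing machine one can compute a tile set which tiles $\bZ^2$ if and only if the
machine does not halt; see also~\cite{Robinson}.

Let $r:=8+2|\sT|$, and consider the terms
$$t_j:=\big[\,[\fm]^{2^j}\big]^{2^{r+1-j}}\qquad(1\le j\le r).$$
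We give these $r$ terms the names $X_d,Y_d,A_d,B_d$ (for $d=1,2$) and
$P_\tau,Q_\tau$ (for $\tau\in\sT$), and regard the names as variables. Let
$$\Pi:=X_1Y_1A_1X_2Y_2A_2\,.$$
The \emph{shape} of a monomial is obtained by replacing each $B_d$ by $A_d$, each
$P_\tau$ by $X_1X_2$, and each $Q_\tau$ by $Y_1Y_2$. A monomial is
\emph{forbidden} if its shape has degree $6$ and differs from $\Pi$, or if it is
one of the following:
\begin{itemize}
\item $P_\tau Q_\sigma A_1A_2$, where $\tau\neq\sigma$;
\item $P_\tau Q_\sigma B_1A_2$, where $\tau$ does not fit to the right of $\sigma$;
\item $P_\tau Q_\sigma A_1B_2$, where $\tau$ does not fit above $\sigma$.
\end{itemize}
Let $\Phi$ be the sum of the finitely many forbidden monomials. Our four
cardinals are
\begin{align*}
u_1&:=X_1X_2+Y_1Y_2+\sum_{d=1,2}(X_dA_d+Y_dB_d),\\
u_2&:=\sum_{\tau\in\sT}(P_\tau+Q_\tau)+\sum_{d=1,2}(X_dB_d+Y_dA_d),\\
u_3&:=u_2+\Pi+\aleph_0\Phi,\\
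u_4&:=u_2+2\Pi+\aleph_0\Phi.
\end{align*}
Obviously $u_2\le u_3\le u_4$. The following lemma holds for all cardinals $\fm$.

\begin{lem}[$\ZF$ or $\ZFA$]\label{lem:collapse}
Suppose that $\sT$ does not tile $\bZ^2$, or that $\sT$ is aperiodic and $\bR$ can be
well-ordered. Then $u_1\le u_2$ implies $u_4\le u_3$.
\end{lem}

\begin{proof}
We use the terms as names for the corresponding sets. Let $f\colon u_1\to u_2$ be
an injection. A \emph{move} takes a tuple belonging to a monomial, selects two
entries which form an element of a summand of $u_1$, and replaces them by their
image under $f$. The \emph{kind} of a move consists of the monomial, the selected
positions, and the summand of $u_2$ containing the image. The moves of one kind
form a partial injection between two monomials whose shapes have the same degree.

Let $\Pi_0$ be the set of all $\pi\in\Pi$ which some finite sequence of moves takes
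into a forbidden monomial. Assign to $\pi$ the first successful sequence of kinds
in a fixed enumeration, together with the resulting tuple. This shows that
$\Pi_0\le\aleph_0\Phi$. So it is enough to prove $2\Pi_1\le\Pi_1$ for
$\Pi_1:=\Pi\setminus\Pi_0$, since then $2\Pi\le\Pi+\aleph_0\Phi$.

Let $\pi=(x_1,y_1,a_1,x_2,y_2,a_2)\in\Pi_1$. No sequence of moves starting at $\pi$
changes the shape. Therefore
$$f(x_d,a_d)=(x_d',b_d)\in X_dB_d\qquad\text{and}\qquad
f(y_d,b_d)=(y_d',a_d')\in Y_dA_d$$
for some $x_d',b_d,y_d',a_d'$. Let $s_d\pi$ result from $\pi$ by replacing
$(x_d,y_d,a_d)$ with $(x_d',y_d',a_d')$. Then $s_1$ and $s_2$ are commuting
injections of $\Pi_1$ into itself. For $v\in\omega^2$ write
$s^v:=s_1^{v_1}s_2^{v_2}$.

Similarly, $f(x_1,x_2)\in P_{\kappa(\pi)}$ for some tile $\kappa(\pi)$, and
$f(y_1,y_2)\in Q_\sigma$ for some tile $\sigma$. By moves, $\pi$ can be taken into each
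of the monomials
$$P_{\kappa(\pi)}Q_\sigma A_1A_2,\qquad P_{\kappa(s_1\pi)}Q_\sigma B_1A_2,\qquad
P_{\kappa(s_2\pi)}Q_\sigma A_1B_2.$$
As none of them is forbidden, $\sigma=\kappa(\pi)$, and $\kappa(s_1\pi)$ and
$\kappa(s_2\pi)$ fit to the right of and above this tile. Hence
$\theta_\pi(v):=\kappa(s^v\pi)$ is a tiling of $\omega^2$. If $\sT$ does not tile
$\bZ^2$, then by compactness it does not tile $\omega^2$, and so $\Pi_1$ is empty.

Now assume the second hypothesis. Call two tilings $\theta,\theta'$ of $\omega^2$
equivalent if $\theta(\cdot+u)=\theta'(\cdot+v)$ for some $u,v\in\omega^2$. The
difference $v-u$ is then unique. Otherwise $\theta'$ would have a non-zero period on
a translate of the quadrant, and a limit of its translates would be a tiling of
$\bZ^2$ with that period. Use the well-ordering of $\bR$ to choose a
representative of each equivalence class. Let $\rho(\pi):=v-u$, where
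$\theta_\pi(\cdot+u)=\theta'(\cdot+v)$ for the representative $\theta'$. Then
$\rho(s^v\pi)=\rho(\pi)+v$ for all $v\in\omega^2$.

By recursion, choose an injection $e\colon2\times\bZ^2\to\bZ^2$ such that
$e(\varepsilon,v)-v\in\omega^2$ for all $(\varepsilon,v)$. Consider the map
$$(\varepsilon,\pi)\longmapsto s^{\,e(\varepsilon,\rho(\pi))-\rho(\pi)}\,\pi\,.$$
The value of $\rho$ at the image is $e(\varepsilon,\rho(\pi))$. It determines
$\varepsilon$ and $\rho(\pi)$, hence the exponent, and hence $\pi$. So the map is
an injection $2\times\Pi_1\to\Pi_1$.
\end{proof}

In the other direction, we have to build a structure from a tiling. We begin with
one of the two dimensions.

Let $D_0$ consist of points of four sorts $X,Y,A,B$, namely countably many
\emph{base points} of each sort, and the \emph{core points} $x_i,y_i,a_i,b_i$ for
$i\in\bZ$. Put
$$f(x_i,a_i):=(x_{i+1},b_i),\qquad f(y_i,b_i):=(y_{i+1},a_{i+1}).$$
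Obtain $D_{k+1}$ from $D_k$ as follows. For each pair of sort $XA$ or $YB$ in
$D_k$ at which $f$ is still undefined, add two new points which form its image,
of sort $XB$ or $YA$ respectively. Let $D:=\bigcup_kD_k$. A subset of $D$ is
\emph{saturated} if it contains the base points, and contains both points of a pair
in the domain of $f$ exactly when it contains both points of its image. Let $\cl(S)$
be the least saturated superset of $S$. The \emph{core triples} are the sets
$\{x_i,y_i,a_i\}$ and $\{x_{i+1},y_i,b_i\}$.

\begin{lem}\label{lem:triples}
A set $S\subs D$ with at most three elements satisfies $\cl(S)=D$ if and only if it
is a core triple.
\end{lem}

\begin{proof}
Applying $f$ and $f^{-1}$ repeatedly to a core triple, we obtain all core points,
and then all of $D$.

For the converse, define saturation and $\cl_k$ within $D_k$, using the part of $f$
defined when $D_k$ is formed. A saturated subset $Z$ of $D_k$ becomes a saturated
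subset of $D_{k+1}$ if we add the new images of the pairs in $Z$, together with at
most one point of every other new pair. By iterating this observation, we get
$\cl(S)\cap D_k=\cl_k(S)$ for $S\subs D_k$. Now let $\cl(S)=D$. We argue by
induction on the least $k$ with $S\subs D_k$.

Let $S\subs D_0$. Then $S$ must contain a core point of sort $X$, a core point of
sort $Y$, and one of the pairs
$$\{x_i,a_i\},\quad\{x_{i+1},b_i\},\quad\{y_i,b_i\},\quad\{y_{i+1},a_{i+1}\}.$$
In the first two cases, the pair generates only the core points $x_i,a_i,x_{i+1},b_i$.
For the closure to grow further, the third point must be $y_i$. In the last two
cases, the pair generates $y_i,b_i,y_{i+1},a_{i+1}$, and the third point must be
$x_{i+1}$. So $S$ is a core triple.

Suppose that $S\subs D_{k+1}$ and $S\not\subs D_k$. Form $S'\subs D_k$ by replacing
each new pair contained in $S$ with its preimage, and deleting the other new
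points. By the observation above, $S$ lies in a saturated subset of $D_{k+1}$ which
meets $D_k$ in $\cl_k(S')$. Hence $\cl_k(S')=D_k$, and by induction $S'$ is a core
triple. Since $S'$ has three elements, nothing was deleted. So $S$ contains a new
pair whose preimage lies in a core triple. But every pair of sort $XA$ or $YB$ in
a core triple is mapped to a pair of core points, a contradiction.
\end{proof}

\begin{prp}\label{prp:tiling}
Let $\Sigma$ consist of the inequality $u_1\le u_2$. If\/ $\sT$ tiles $\bZ^2$, then
$\Sigma\not\models u_{n+1}\le u_n$ for $n=1,2,3$.
\end{prp}

\begin{proof}
For each tiling $\theta$ of $\bZ^2$ we construct a countable structure $M_\theta$
with a group $\Lambda$ of automorphisms. Fix a tile $\tau_0$ and a countable set $C$ of
constants. Take disjoint copies $D^1$ and $D^2$ of $D$. We identify the base points
of sort $X$ in $D^d$ with the elements of $X_d(C)$, and likewise for the other
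sorts.

\smallskip\noindent\emph{The structure.}
To each variable $t_j$ we assign a set $S_j$, and to each element of $S_j$ a
finite set called its \emph{content}.
\begin{itemize}
\item The set for $X_d$, $Y_d$, $A_d$ or $B_d$ consists of the points $s\in D^d$ of
that sort which are not base points. The content of $s$ is $\{s\}$.
\item Each pair $(s,s')\in D^1\times D^2$ of points of sort $X$ is put into the set for
$P_\tau$, with content $\{s,s'\}$. Here $\tau=\theta(i,i')$ if
$(s,s')=(x^1_i,x^2_{i'})$, and $\tau=\tau_0$ otherwise. Pairs of sort $Y$ are
distributed in the same way among the sets for the $Q_\tau$.
\item One further element $*$, with content $\{*\}$, is put into the set for
$P_{\tau_0}$.
\end{itemize}
Let $N:=2^{r+1}$, let $\sB_j$ be a partition of $N$ into blocks of size $2^j$, and
let $\Lambda_j\le\Sym(N)$ be the stabiliser of $\sB_j$. The group $\Lambda_j$ is
transitive, and $\sB_j$ is its only non-trivial invariant partition. Let
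$$M_0:=C\sqcup\bigsqcup_j\,(S_j\times N).$$
The group $\prod_j\Lambda_j$ acts on $M_0$, with $\Lambda_j$ acting on the second
coordinate of $S_j\times N$. Identify $s\in S_j$ with the copy of $\sB_j$ on
$\{s\}\times N$, which is an element of $t_j(M_0)$.

The support of a fixed element of $t_j(M_0)$ is invariant and has at most $N$
points. So it is either contained in $C$ or equal to a single orbit of size $N$.
In the latter case, the element is an invariant partition of this orbit into
blocks of size $2^j$. It follows that
\begin{equation}\label{eq:fixed}
\text{the set of fixed elements of $t_j(M_0)$ is $t_j(C)\sqcup S_j$.}
\end{equation}
We can therefore define an injection $f$ from the fixed elements of $u_1(M_0)$ to
those of $u_2(M_0)$. On $X_dA_d$ and $Y_dB_d$ it is the map $f$ of $D^d$. On
$X_1X_2$ and $Y_1Y_2$ it sends a pair to the corresponding element of some $P_\tau$
or $Q_\tau$.

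Let $t_{j_0}=P_{\tau_0}$. Obtain $M_{k+1}$ from $M_k$ by adding a new set
$\{z\}\times N$ for each $z\in u_1(M_k)$ at which $f$ is still undefined. Let
$f(z)$ be the copy of $\sB_{j_0}$ on this set, regarded as an element of the summand
$P_{\tau_0}$ of $u_2$. Enlarge the group by a new factor $\Lambda_{j_0}$ which acts
trivially on $M_k$, and let $(\gamma,\delta)(z,l):=(\gamma z,\delta l)$. No such
$z$ is fixed. Hence, inductively, the new points have orbits of size at least $2N$, and no new
fixed elements of any $t_j$ appear. Finally, let $M_\theta:=\bigcup_kM_k$, and let
$\Lambda$ be the product of all the groups used. Then $M_\theta$ is a structure,
$\Lambda$ acts on it by automorphisms, and (\ref{eq:fixed}) remains true for
$M_\theta$.

\smallskip\noindent\emph{Labels.}
We extend the notion of content by recursion. Constants have empty content, and a
point $(s,l)$ or $(z,l)$ has the content of $s$ or $z$. The content of an element
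of $F(M_\theta)$ is the union of the contents of the points in its support. Its
\emph{label} is the subset of $D^1\sqcup D^2\sqcup\{*\}$ obtained from the content by
applying $\cl$ in $D^1$ and in $D^2$. By construction, $f$ preserves labels. So the
points whose labels are contained in a given label form a closed subset of
$M_\theta$, and $\gen x=\gen y$ implies that $x$ and $y$ have the same label.
Consequently, every rule preserves labels on $M_\theta$. It also maps
$\Lambda$-fixed elements to $\Lambda$-fixed elements.

The fixed element $*$ of $u_2$ has a label which no fixed element of $u_1$ has.
So there is no rule for $u_2\le u_1$.

Call an element \emph{full} if it is $\Lambda$-fixed and has label $D^1\cup D^2$.
By (\ref{eq:fixed}) and {\sc Lemma}~\ref{lem:triples}, a monomial whose shape has
degree less than $6$ has no full element. In particular, $u_2$ has none. If the
shape has degree $6$, then the content of a full element consists of a core triple
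in $D^1$ and a core triple in $D^2$. Hence the shape is $\Pi$. If the monomial
contains both $P_\tau$ and $Q_\sigma$, then the corresponding entries are pairs
$(x^1_{v_1},x^2_{v_2})$ and $(y^1_{v'_1},y^2_{v'_2})$, so that $\tau=\theta(v)$ and
$\sigma=\theta(v')$. Here $v_d=v_d'$ if the monomial contains $A_d$, and $v_d=v_d'+1$
if it contains $B_d$. Since $\theta$ is a tiling, the monomial is not forbidden.
Thus $\aleph_0\Phi$ has no full element either. The full elements of $\Pi$ are
exactly the tuples
$$\pi_v:=(x^1_{v_1},y^1_{v_1},a^1_{v_1},x^2_{v_2},y^2_{v_2},a^2_{v_2})\qquad(v\in\bZ^2).$$
In particular, there is no rule for $u_3\le u_2$.

\smallskip\noindent\emph{Mass transport.}
Suppose that there is a rule for $u_4\le u_3$. Restricted to the full elements, it
gives injections $k_\theta\colon2\times\bZ^2\to\bZ^2$. These depend on $\theta$ in a
Borel way, since $M_\theta$ does. Our construction treats all indices of core points alike.
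So shifting these indices by $-v$ induces an isomorphism
$M_\theta\to M_{\theta(\cdot+v)}$ which takes $\pi_{u+v}$ to $\pi_u$. Hence
$$k_{\theta(\cdot+v)}(\varepsilon,u)=k_\theta(\varepsilon,u+v)-v.$$
The tilings of $\bZ^2$ form a non-empty compact space. As $\bZ^2$ is amenable, this
space carries a shift-invariant Borel probability measure $\nu$. We obtain
$$2=\sum_{\varepsilon,v}\nu\{\theta:k_\theta(\varepsilon,0)=v\}
=\sum_{\varepsilon,v}\nu\{\theta:k_\theta(\varepsilon,-v)=0\}\le1,$$
where the last step uses the injectivity of $k_\theta$. This is a contradiction, and
{\sc Proposition}~\ref{prp:rule} completes the proof.
\end{proof}

\begin{thm}\label{thm:tiles}
Let $\mathsf O(\sT)$ be the statement that some cardinal $\fm$ satisfies
$$u_1(\fm)<u_2(\fm)<u_3(\fm)<u_4(\fm).$$
\begin{enumerate}
\item[\rm(a)] In $\ZF$, $\mathsf O(\sT)$ implies that $\sT$ tiles $\bZ^2$.
\item[\rm(b)] If\/ $\sT$ tiles $\bZ^2$, then $\ZF+\DC+\mathsf O(\sT)$ holds in an
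inner model of a generic extension.
\item[\rm(c)] In $\ZF$ and in $\ZFA$, if\/ $\sT$ is aperiodic, then $\mathsf O(\sT)$
implies that $\bR$ cannot be well-ordered.
\end{enumerate}
Consequently, if\/ $\ZF$ is consistent, no algorithm decides whether a given
ordering of four terms is consistent with $\ZF$. The same holds for $\ZF+\DC$.
\end{thm}

\begin{proof}
Parts (a) and (c) follow from {\sc Lemma}~\ref{lem:collapse}. Part (b) follows from
{\sc Proposition}~\ref{prp:tiling} and {\sc Theorem}~\ref{thm:main}(b).

By Berger's construction, we can compute from a machine $e$ a tile set $\sT_e$
which, provably in $\ZF$, fails to tile $\bZ^2$ exactly when $e$ halts with
output~$0$. If $e$ halts with output $0$, then $\ZF$ refutes $\mathsf O(\sT_e)$ by
(a). If $e$ halts with output $1$, then $\ZF$ proves that $\sT_e$ tiles $\bZ^2$, so
$\ZF+\DC+\mathsf O(\sT_e)$ is consistent by~(b). These two sets of machines are
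recursively inseparable.
\end{proof}

In a permutation model built from a model of $\ZFA$ with choice, the pure sets
satisfy the Axiom of Choice, so $\bR$ can be well-ordered. Taking for $\sT$ one of
the known aperiodic tile sets, we arrive at the following.

\begin{conc}
There are terms $u_1,u_2,u_3,u_4$, built from $\fm$ and $\aleph_0$ by sums, products
and the operations $[\,\cdot\,]^n$, such that the existence of a cardinal $\fm$ with
$$u_1(\fm)<u_2(\fm)<u_3(\fm)<u_4(\fm)$$
is consistent with $\ZF+\DC$, but is false in every permutation model.
\end{conc}

For such a tile set, the injection in {\sc Lemma}~\ref{lem:collapse} is built from $f$
and pure sets only. So every action which satisfies $u_1\le u_2$ also satisfies
$u_4\le u_3$. Hence the extra hypothesis in {\sc Theorem}~\ref{thm:groups} cannot be
omitted, even when $\Sigma$ is a single inequality.

\section{On Dedekind-finite Cardinals}

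The hypothesis $\aleph_0\le\fm$ in {\sc Theorem}~\ref{thm:main}(a) is needed: the
empty list satisfies $\emptyset\models\fm+1\le\fm$, and this inequality fails for
Dedekind-finite $\fm$. So for arbitrary infinite cardinals in $\ZF$, our criterion is
a sufficient condition for a pattern of inequalities and non-inequalities to be
realised. It is also necessary whenever the pattern implies $\aleph_0\le\fm$, and
{\sc Theorem}~\ref{thm:tiles} needs no such restriction. We have not
characterised the patterns which only Dedekind-finite cardinals can realise. Our
proof does not carry over to them, because it stores the parameters of an injection
among infinitely many constants.

\end{document}
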